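\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\gota}{\mathfrak{a}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\jt}{\tilde\jmath}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\Large\bf Dirichlet-to-Neumann graphs via a single estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Arendt, ter Elst, Kennedy and Sauter associated a self-adjoint, lower bounded
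graph with every compactly elliptic symmetric form, and proved that the
resolvents of these graphs converge if the forms converge and the dimension of
a certain kernel does not jump. We derive these theorems, in full generality,
from one elementary inequality. Neither the Fredholm alternative nor the
convergence of the kernels is needed. The proof also gives an explicit bound for
the difference of the resolvents. In particular, it gives a rate of convergence
for Dirichlet-to-Neumann graphs of elliptic operators with converging
coefficients.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\Ri^d$ be a bounded open set with Lipschitz boundary $\Gamma$,
and let $\mathcal A=-\sum\partial_k\,a_{kl}\,\partial_l+c$ be uniformly elliptic
with real, symmetric, bounded coefficients. The Cauchy data
\[
\{(\Tr u,\partial_\nu u)\in L_2(\Gamma)\times L_2(\Gamma):
  u\in H^1(\Omega)\text{ and }\mathcal Au=0\},
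\]
where $\partial_\nu$ is the weak conormal derivative, make up the
Dirichlet-to-Neumann graph of $\mathcal A$. It need not be single-valued if $0$
is a Dirichlet eigenvalue of $\mathcal A$. For $\mathcal A=-\Delta-\lambda$ its
self-adjointness is due to Arendt and Mazzeo \cite{ArM}.

An abstract theory was built by Arendt, ter Elst, Kennedy and Sauter
\cite{AEKS}. They start from a symmetric form which is coercive up to a compact
term, a property they call hidden compactness, and show that the associated graph
is self-adjoint and bounded below. Their main convergence theorem,
\cite{AEKS} Theorem~5.11, gives resolvent convergence for a weakly convergent
sequence of such forms, provided the dimensions of the `spaces of non-uniqueness'
converge. Its proof uses a Fredholm version of the Lax--Milgram lemma, a
reduction to a subspace, and four auxiliary results on the convergence of vectors
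and subspaces. After these come three further arguments with subsequences, to
bound the solutions, to identify their limit and to obtain uniform convergence.
We are not aware of another proof in this generality.

The aim of this note is a short proof of that theorem and of the theorems on
self-adjointness and lower boundedness which accompany it. All of them follow from
Lemma~\ref{lbasic}, and its proof contains the only subsequence argument in the
paper. The point is to estimate the $n$-th operator on the orthogonal complement
of the kernel of the \emph{limit} operator. This space does not depend on $n$,
and counting dimensions shows that it is a complement of the $n$-th kernel too.
Hence the solutions of all the equations can be chosen in one space, where we
can simply subtract them. No result of \cite{AEKS} is used.

The ingredients have a history. Lemma~\ref{lbasic} is a uniform variant of
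Peetre's lemma \cite{Pee} and of the penalization of quadratic forms in
Hestenes \cite{Hes}. It is proved by the usual compactness argument, a version of
which occurs in the proof of \cite{AEKS} Theorem~5.13. Deducing convergence from
stability and consistency is standard in numerical analysis (see Stummel
\cite{Stu}), and constancy of the rank is the familiar condition for continuity
of generalized inverses (Stewart \cite{Ste}). Treating the resolvent equation as
a range inclusion on the form domain is as in ter Elst, Sauter and Vogt
\cite{ESV}. Among other later work, Behrndt and ter Elst \cite{BeE} prove
self-adjointness and lower boundedness for Schr\"odinger operators by means of
the Neumann-to-Dirichlet map. Ter Elst, Gordon and Waurick \cite{EGW} obtain
resolvent convergence for divergence form problems under different hypotheses, and
Arendt and Chalendar \cite{AC} study the wider notion of essential coercivity.

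Section~\ref{Sgraphs} contains the definitions and Section~\ref{Sbasic} the
estimate. Self-adjointness is proved in Section~\ref{Ssa}. In
Section~\ref{Sconv} we prove the main result, Theorem~\ref{tmain}, and then
lower boundedness. We return to the operator $\mathcal A$ in
Section~\ref{Sell} and treat accretive forms in Section~\ref{Sacc}.
Theorem numbers in \cite{AEKS} refer to the arXiv preprint.

\section{Graphs and forms}\label{Sgraphs}

We fix complex Hilbert spaces $V$, $H$ and $\widetilde H$, an operator
$j\in\cl(V,H)$ and a compact operator $\jt\in\cl(V,\widetilde H)$.

By a {\bf graph} we mean a subspace $A\subset H\times H$. For $\lambda\in\Ci$ put
$A+\lambda I=\{(x,y+\lambda x):(x,y)\in A\}$. This graph is {\bf surjective} if
every $y\in H$ occurs as a second component. If it equals $\{(Ry,y):y\in H\}$
with $R\in\cl(H)$, then we write $R=(A+\lambda I)^{-1}$. The graph $A$ is
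{\bf self-adjoint} if $(y,x)_H$ is real for all $(x,y)\in A$ and $A+isI$ is
surjective for all $s\in\Ri\setminus\{0\}$. It is {\bf bounded below} by $-M$ if
$(y,x)_H\ge-M\|x\|_H^2$ for all $(x,y)\in A$.

A {\bf form} is a continuous sesquilinear map $\gota\colon V\times V\to\Ci$, and
$\gota(u)$ stands for $\gota(u,u)$. The {\bf graph associated with}
$(\gota,j)$ is
\[
A=\{(ju,y): u\in V,\ y\in H\text{ and }\gota(u,v)=(y,jv)_H
   \text{ for all }v\in V\}.
\]
Let $T\in\cl(V)$ be given by $\gota(u,v)=(Tu,v)_V$. The condition on $u$ and $y$
then reads $Tu=j^*y$, so that
\begin{equation}\label{egraph}
A+\lambda I=\{(ju,y):(T+\lambda j^*j)u=j^*y\}
\end{equation}
for all $\lambda\in\Ci$. For a form $\gota_n$ the corresponding objects are
denoted by $A_n$ and $T_n$.

The form $\gota$ is {\bf $\jt$-elliptic} if there are $\mu,\omega>0$ with
\begin{equation}\label{eell}
\RRe\gota(u)+\omega\|\jt u\|_{\widetilde H}^2\ge\mu\|u\|_V^2
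\end{equation}
for all $u\in V$. Since $\widetilde H$ and $\jt$ are arbitrary, this covers every
compactly elliptic form in the sense of \cite{AEKS}. A sequence of forms is
{\bf uniformly $\jt$-elliptic} if the same $\mu$ and $\omega$ serve for all its
members. Define
\begin{align*}
W(\gota)&=\{u\in\ker j:\gota(u,v)=0\text{ for all }v\in V\},\\
U(\gota)&=\{u\in\ker j:\gota(u,v)=0\text{ for all }v\in\ker j\}.
\end{align*}
The second space is written $V(\gota)\cap\ker j$ in \cite{AEKS}. Note that
$W(\gota)\subset U(\gota)$ and that $\gota(u)=0$ for all $u\in U(\gota)$. So if
(\ref{eell}) holds, then the compact operator $\jt$ is bounded below on
$U(\gota)$, and both spaces are finite dimensional.

Finally, $(\gota_n)_{n\in\Ni}$ {\bf converges weakly} to $\gota$ if
$\lim\gota_n(u_n,v)=\gota(u,v)$ whenever $v\in V$ and $u_n\to u$ weakly in $V$.
A weak limit of a uniformly $\jt$-elliptic sequence is clearly $\jt$-elliptic.

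\begin{lemma}\label{lstrong}
If symmetric forms $\gota_n$ converge weakly to a symmetric form $\gota$, then
$T_n\to T$ strongly.
\end{lemma}
\begin{proof}
Let $v\in V$ and put $w_n=(T_n-T)v$. The hypothesis, applied to the constant
sequence $v$, gives $w_n\to0$ weakly. Applied to $(w_n)$ it gives
$\|w_n\|_V^2=\gota_n(w_n,v)-\gota(w_n,v)\to0$.
\end{proof}

\section{The basic estimate}\label{Sbasic}

The forms in this section need neither be symmetric nor converge.

\begin{lemma}\label{lbasic}
Let $(\gota_n)_{n\in\Ni}$ be uniformly $\jt$-elliptic. Let $L,L_n\in\cl(V)$ and
suppose that $L_n^*\to L^*$ strongly. Then there is an $m\in\Ni$ such that
\begin{equation}\label{ebasic}
\tfrac1m\|u\|_V^2\le\RRe\gota_n(u)+m\|L_nu\|_V^2
\end{equation}
for all $n\ge m$ and $u\in(\ker L)^\perp$.
\end{lemma}
\begin{proof}
Otherwise, for every $k\in\Ni$ there are $n_k\ge k$ and a unit vector
$u_k\in(\ker L)^\perp$ with
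$\RRe\gota_{n_k}(u_k)+k\|L_{n_k}u_k\|_V^2<\frac1k$. By uniform ellipticity
\begin{equation}\label{econtra}
\mu+k\|L_{n_k}u_k\|_V^2<\tfrac1k+\omega\|\jt u_k\|_{\widetilde H}^2 .
\end{equation}
The right hand side is bounded, so $L_{n_k}u_k\to0$. Along a subsequence $u_k$
converges weakly to some $u\in(\ker L)^\perp$, and then
\[
(Lu,v)_V=\lim(u_k,L_{n_k}^*v)_V=\lim(L_{n_k}u_k,v)_V=0
\]
for all $v\in V$. Hence $u=0$. Since $\jt$ is compact, the right hand side of
(\ref{econtra}) tends to $0$ along the subsequence. This contradicts $\mu>0$.
\end{proof}

\begin{cor}\label{cbasic}
In the situation of Lemma~{\rm\ref{lbasic}} let $n\ge m$.
\begin{enumerate}
\item If $\RRe\gota_n(u)\le\RRe(L_nu,u)_V$ for all $u\in V$, then
$\|u\|_V\le2m\|L_nu\|_V$ for all $u\in(\ker L)^\perp$.
\item Suppose that $\dim\ker L<\infty$ and $\gota_n(u)=0$ for all $u\in\ker L_n$.
Then $\dim\ker L_n\le\dim\ker L$. If the dimensions are equal, then
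$V=\ker L_n+(\ker L)^\perp$.
\end{enumerate}
\end{cor}
\begin{proof}
`(a)'. If $\|u\|_V=1$ and $\|L_nu\|_V<\frac1{2m}$, then the right hand side of
(\ref{ebasic}) is at most $\frac1{2m}+\frac1{4m}<\frac1m$.

`(b)'. By (\ref{ebasic}) one has $\ker L_n\cap(\ker L)^\perp=\{0\}$, and
$(\ker L)^\perp$ has codimension $\dim\ker L$.
\end{proof}

\section{Self-adjointness}\label{Ssa}

Let $\gota$ be a symmetric form and $s\in\Ri\setminus\{0\}$. Put
$B=T+is\,j^*j$. Then $\RRe(Bu,u)_V=\gota(u)$ and $\IIm(Bu,u)_V=s\|ju\|_H^2$ for
all $u\in V$. So $Bu=0$ forces $ju=0$, and therefore $Tu=0$. The same is true for
$B^*=T-is\,j^*j$. Thus
\begin{equation}\label{eker}
\ker B=\ker B^*=\ker T\cap\ker j=W(\gota).
\end{equation}

The next theorem contains \cite{AEKS} Theorem~4.5 and Proposition~4.8.

\begin{thm}\label{tsa}
Let $\gota$ be symmetric and $\jt$-elliptic. Then $A$ is self-adjoint. For every
$s\in\Ri\setminus\{0\}$ there is an $E\in\cl(H,V)$ with range in $W(\gota)^\perp$
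such that
\[
BE=j^*\quad\text{and}\quad(A+isI)^{-1}=jE .
\]
If $j$ is compact, then so are $E$ and $(A+isI)^{-1}$.
\end{thm}
\begin{proof}
Apply Corollary~\ref{cbasic}(a) to the constant sequences $\gota_n=\gota$ and
$L_n=L=B$. It shows that $B$ is bounded below on $(\ker B)^\perp=W(\gota)^\perp$.
Hence the range of $B$ is closed, and so equal to
$(\ker B^*)^\perp=W(\gota)^\perp$. This space contains $j^*(H)$, because
$W(\gota)\subset\ker j$. Therefore
\[
E=\big(B|_{W(\gota)^\perp}\big)^{-1}j^*
\]
is well defined and bounded, and it is compact if $j$ is. The solutions of
$Bu=j^*y$ are the elements of $Ey+W(\gota)$, and $j$ maps all of them to $jEy$.
So $A+isI=\{(jEy,y):y\in H\}$ by (\ref{egraph}). Finally, if $Tu=j^*y$, then
$(y,ju)_H=\gota(u)\in\Ri$.
\end{proof}

\section{Resolvent convergence and lower bounds}\label{Sconv}

We can now prove the main result. It is \cite{AEKS} Theorems~5.3 and~5.11,
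with the estimate (\ref{erate}) added.

\begin{thm}\label{tmain}
Let $\gota,\gota_1,\gota_2,\ldots$ be symmetric forms such that
$(\gota_n)_{n\in\Ni}$ is uniformly $\jt$-elliptic and converges weakly to
$\gota$. Assume that $\lim\dim W(\gota_n)=\dim W(\gota)$, which is automatic if
$W(\gota)=\{0\}$. Let $s\in\Ri\setminus\{0\}$. Then
\[
\lim_{n\to\infty}(A_n+isI)^{-1}=(A+isI)^{-1}
\]
strongly, and in the norm of $\cl(H)$ if $j$ is compact. More precisely, with $E$
as in Theorem~{\rm\ref{tsa}}, there are $C>0$ and $n_0\in\Ni$ such that
\begin{equation}\label{erate}
\|(A_n+isI)^{-1}y-(A+isI)^{-1}y\|_H\le C\,\|(T_n-T)Ey\|_V
\end{equation}
for all $n\ge n_0$ and $y\in H$.
\end{thm}
\begin{proof}
Put $B_n=T_n+is\,j^*j$. Then $B_n^*\to B^*$ strongly by Lemma~\ref{lstrong}, and
$\ker B_n=W(\gota_n)$ by (\ref{eker}). So both parts of Corollary~\ref{cbasic}
apply with $L_n=B_n$ and $L=B$. Part (b) gives
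$\dim W(\gota_n)\le\dim W(\gota)$ for all $n\ge m$, which justifies the remark
on $W(\gota)=\{0\}$. By hypothesis there is an $n_0\ge m$ such that the
dimensions are equal for all $n\ge n_0$. For these $n$ one has
$V=\ker B_n+W(\gota)^\perp$.

Let $n\ge n_0$ and $y\in H$. Put $u=Ey\in W(\gota)^\perp$. The equation
$B_nu_n=j^*y$ has a solution by Theorem~\ref{tsa}. Subtracting an element of
$\ker B_n$, we arrange that $u_n\in W(\gota)^\perp$ as well. Since
\[
B_n(u_n-u)=Bu-B_nu=(T-T_n)u,
\]
part (a) of the corollary gives $\|u_n-u\|_V\le2m\|(T_n-T)u\|_V$. But
$ju_n=(A_n+isI)^{-1}y$ and $ju=(A+isI)^{-1}y$ by (\ref{egraph}). So
(\ref{erate}) holds for any $C\ge2m\|j\|$.

Strong convergence follows from Lemma~\ref{lstrong}. If $j$ is compact, then $E$
is compact. Since strong convergence is uniform on compact sets, it follows that
$\|(T_n-T)E\|\to0$.
\end{proof}

\begin{rem}\label{rrate}
By (\ref{erate}) the norm of the resolvent difference is $O(\|T_n-T\|)$, whether
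or not $j$ is compact. The hypothesis on the dimensions cannot be dropped, see
\cite{AEKS} Example~5.2.
\end{rem}

Another choice of $L_n$ gives the lower bounds of \cite{AEKS} Theorems~4.13, 5.5
and~5.13.

\begin{thm}\label{tlower}
Let $\gota$ be symmetric and $\jt$-elliptic.
\begin{enumerate}
\item The graph $A$ is bounded below.
\item Let $(\gota_n)_{n\in\Ni}$ be a uniformly $\jt$-elliptic sequence of
symmetric forms converging weakly to $\gota$. Assume that
$\lim\dim U(\gota_n)=\dim U(\gota)$, which is automatic if $U(\gota)=\{0\}$.
Then the graphs $A_n$ have a common lower bound.
\end{enumerate}
\end{thm}
\begin{proof}
We begin in the situation of (b). Let $Q$ be the orthogonal projection of $V$
onto $\ker j$, so that $Qj^*=0$. Put
\[
L_n=QT_n+j^*j\quad\text{and}\quad L=QT+j^*j .
\]
The two summands have orthogonal ranges. Hence $\ker L_n=U(\gota_n)$ and
$\ker L=U(\gota)$. Moreover, $L_n^*=T_nQ+j^*j\to L^*$ strongly. As before,
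Corollary~\ref{cbasic}(b) justifies the remark on $U(\gota)=\{0\}$ and gives an
$n_0\ge m$ such that $V=U(\gota_n)+U(\gota)^\perp$ for all $n\ge n_0$.

Let $n\ge n_0$ and $(x,y)\in A_n$, say $x=ju$ and $T_nu=j^*y$. Choose
$w\in U(\gota_n)$ with $u-w\in U(\gota)^\perp$. Since $\gota_n(w)=0$ and
$\gota_n(u,w)=(y,jw)_H=0$, one obtains
\[
\gota_n(u-w)=\gota_n(u)=(y,x)_H
\quad\text{and}\quad
L_n(u-w)=L_nu=j^*x .
\]
So (\ref{ebasic}), applied to $u-w$, gives
$(y,x)_H\ge-m\|j\|^2\|x\|_H^2$.

The constant sequence $\gota_n=\gota$ now gives (a). Then (a) takes care of the
finitely many graphs $A_n$ with $n<n_0$ in (b).
\end{proof}

\section{Convergence of Dirichlet-to-Neumann resolvents}\label{Sell}

Let $\Omega$ and $\Gamma$ be as in the introduction. Take $V=H^1(\Omega)$,
$H=L_2(\Gamma)$ and $j=\Tr$, and let $\jt$ be the inclusion of $H^1(\Omega)$ in
$L_2(\Omega)$. Both maps are compact, and $\ker j=H^1_0(\Omega)$. Let
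$a_{kl}=a_{lk}$ and $c$ belong to $L_\infty(\Omega,\Ri)$, and suppose that there
is a $\mu>0$ with $\sum a_{kl}\xi_k\xi_l\ge\mu|\xi|^2$ almost everywhere for all
$\xi\in\Ri^d$. The form
\[
\gota(u,v)=\int_\Omega\sum_{k,l=1}^d a_{kl}\,(\partial_ku)\,
   \overline{\partial_lv}+\int_\Omega c\,u\,\overline v
\]
is symmetric and $\jt$-elliptic. By the definition of the weak conormal
derivative, $A$ is the Dirichlet-to-Neumann graph of $\mathcal A$. So this graph
is self-adjoint, is bounded below and has compact resolvent by
Theorems~\ref{tsa} and~\ref{tlower}.

To verify that $W(\gota)=\{0\}$ we argue as in \cite{AEKS} and quote the unique
continuation theorem. \emph{Suppose that coefficients as above are given on an
open ball $G$, and that $d\le2$ or the $a_{kl}$ are Lipschitz continuous. Then
every weak solution $u\in H^1(G)$ of $\mathcal Au=0$ which vanishes on a
non-empty open set is zero.} See \cite{Sch,Ale} for $d=2$ and \cite{AKS,GL} for
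Lipschitz coefficients. For $d=1$ this is uniqueness for linear ordinary
differential equations.

The following theorem contains \cite{AEKS} Theorems~7.3 and~7.7.

\begin{thm}\label{tell}
For all $n\in\Ni$ let $\gota_n$ be a form of the above type, with coefficients
$a^{(n)}_{kl}$ and $c_n$ and with the same $\mu$. Suppose that
$a^{(n)}_{kl}\to a_{kl}$ in the norm of $L_\infty(\Omega)$ and $c_n\to c$
weak$^*$ in $L_\infty(\Omega)$. Assume that $W(\gota)=\{0\}$, which is the case
if $d\le2$ or all $a_{kl}$ belong to $W^{1,\infty}(\Omega)$. Then
$(A_n+isI)^{-1}\to(A+isI)^{-1}$ in $\cl(L_2(\Gamma))$ for all
$s\in\Ri\setminus\{0\}$.
\end{thm}
\begin{proof}
The sequence $(c_n)$ is bounded, so $(\gota_n)$ is uniformly $\jt$-elliptic. Let
$u_n\to u$ weakly in $V$ and $v\in V$. Then
$a^{(n)}_{kl}\partial_lv\to a_{kl}\partial_lv$ in $L_2(\Omega)$ and
$u_n\overline v\to u\overline v$ in $L_1(\Omega)$. Hence
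$\gota_n(u_n,v)\to\gota(u,v)$, and Theorem~\ref{tmain} applies.

It remains to check the two sufficient conditions. Take a ball
$G\supset\overline\Omega$ and extend $c$ by zero. If $d\le2$, extend $(a_{kl})$
by the identity matrix. In the other case the $a_{kl}$ are Lipschitz continuous
on $\Omega$ and have symmetric Lipschitz extensions to $G$. The extended matrix
is uniformly elliptic near $\overline\Omega$, and a convex combination with the
identity matrix, formed with a smooth cut-off function, makes it so on $G$.
Now let $u\in W(\gota)$. Then $u\in H^1_0(\Omega)$ and $\gota(u,v|_\Omega)=0$ for
all $v\in C_c^\infty(G)$. So the extension of $u$ by zero is a weak solution in
$H^1(G)$ which vanishes on $G\setminus\overline\Omega$. Therefore $u=0$.
\end{proof}

By Remark~\ref{rrate} the resolvent difference in Theorem~\ref{tell} has norm
\[
O\Big(\max_{k,l}\|a^{(n)}_{kl}-a_{kl}\|_\infty+\|c_n-c\|_\infty\Big).
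\]
Moreover, $U(\gota)$ is the kernel of $\mathcal A$ with Dirichlet boundary
conditions. So if $0$ is not a Dirichlet eigenvalue of $\mathcal A$, then the
graphs $A_n$ have a common lower bound by Theorem~\ref{tlower}.

\section{Accretive forms}\label{Sacc}

We return to the abstract setting. A graph $A$ is {\bf $m$-accretive} if $A+I$ is
surjective and $\RRe(y,x)_H\ge0$ for all $(x,y)\in A$. The basic estimate also
gives \cite{AEKS} Theorem~8.1, in which the form need not be symmetric.

\begin{thm}
Let $\gota$ be $\jt$-elliptic with $\RRe\gota(u)\ge0$ for all $u\in V$. Then $A$
is $m$-accretive.
\end{thm}
\begin{proof}
If $Tu=j^*y$, then $\RRe(y,ju)_H=\RRe\gota(u)\ge0$. Put $L=T+j^*j$. By
Corollary~\ref{cbasic}(a) for constant sequences, $L$ has closed range. Since
$\RRe(L^*u,u)_V\ge\|ju\|_H^2$ for all $u\in V$, one has $\ker L^*\subset\ker j$.
Hence $j^*(H)\subset(\ker L^*)^\perp=L(V)$, and $A+I$ is surjective by
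(\ref{egraph}).
\end{proof}

\end{document}
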